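# Survival in a Cage and at a Cliff with Arbitrary Boundary Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the survival probability of a diffusing particle in a $d$-dimensional cage, or next to a cliff, when the boundary moves in an arbitrary way. Neither continuity nor monotonicity is assumed, and the motion may be slow, marginal or fast. The adiabatic approximation integrates the exponent of the square-root boundary over logarithmic time. We prove that the logarithm of its error is bounded above and below by one explicit functional of the boundary, with constants that depend only on $d$. The main part of this functional is a weighted $H^{1/4}$ energy. The adiabatic formula is asymptotically exact, up to a positive constant factor, if and only if the functional is finite.

## 1. Introduction

A particle with diffusion coefficient $D$ starts at the center of a $d$-dimensional ball of radius $L(t)$ and dies as soon as it is outside. In a companion problem, it moves on the line and dies as soon as it is below $-L(t)$. We ask for the probability $S(t)$ that it is alive at time $t$.

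Krapivsky and Redner [1] studied these "cage" and "cliff" problems for power-law $L$. For $L=\sqrt{At}$ they found the decay $t^{-\beta}$, with $\beta$ determined by parabolic cylinder functions. Here $L$ is any finite Borel function that is bounded below by a positive constant on each bounded interval.

Let $x(t)$ be the position of the particle, and put
$$u=\ln t,\qquad c(u)=\frac{L(t)}{\sqrt{2Dt}},\qquad X_u=\frac{|x(t)|}{\sqrt{2Dt}} .$$
For the cliff, replace $|x(t)|$ by $-x(t)$. The process $X$ is stationary, with generator $\mathcal Lf=(\gamma f')'/2\gamma$. Its invariant density is $\gamma(x)\propto x^{d-1}e^{-x^2/2}$ on $(0,\infty)$ for the cage and the standard Gaussian for the cliff. Survival means $X_u\le c(u)$.

Let $\beta(b)$ be the lowest Dirichlet eigenvalue of $-\mathcal L$ on $\{x<b\}$, and let $\varphi_b$ be its positive eigenfunction, normalized in $L^2(\gamma)$. The exponent of [1] is $\beta(\sqrt{A/2D})$. Define
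$$N(b)=\int\varphi_b\,d\gamma,\qquad \mu(b)=-\beta'(b),\qquad
\ell(b)=\begin{cases}b/[10(1+b^2)]&\text{cage},\\ 1/[10(1+b)]&\text{cliff}.\end{cases}$$

On a time interval $[0,T]$, where $T=\infty$ is allowed, the *envelope* of the wall is
$$g(u)=g_T(u)=\inf_{0\le v\le T}\Big[c(v)+\sqrt{|u-v|}\Big].\tag{1}$$
It is the largest function below $c$ that satisfies $|g(u)-g(v)|\le\sqrt{|u-v|}$. Set
$$U(u)=\beta(g(u))-\beta(c(u)),\qquad
R(u)=\mu(g(u))\int_{|v-u|\le\ell(g(u))^2}\frac{(g(v)-g(u))^2}{|v-u|^{3/2}}\,dv,\tag{2}$$
with $v$ restricted to $[0,T]$, and
$$\Lambda(T)=\int_0^T\beta(c(u))\,du,\qquad E_T=\int_0^T(U+R)\,du .$$
Finally, let $S_T=\mathbb P(X_u\le c(u),\ 0\le u\le T)$. This is the survival probability when the wall acts only during $1\le t\le e^T$.

**Theorem 1.** *For the cage and for the cliff there is a constant $C$, depending only on $d$, such that for every wall and every finite $T>0$,*
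$$\frac{E_T}{C}-C\ \le\ \ln\frac{N(g(0))\,N(g(T))\,e^{-\Lambda(T)}}{S_T}\ \le\ CE_T+C.\tag{3}$$

**Theorem 2.** *For every wall, the limit*
$$K=\lim_{T\to\infty}\frac{S(e^T)}{N(g_T(T))\,e^{-\Lambda(T)}}\tag{4}$$
*exists and is finite. It is positive if and only if $E_\infty<\infty$.*

Moving boundaries have a large mathematical literature. The square-root exponent goes back to Breiman [2]. Uchiyama [3] and Novikov [4] obtained estimates and integral tests for broad classes of boundaries. The closest works are those of Roberts [5], who gave asymptotic approximations separately for slow, nearly square-root and fast boundaries, and of Denisov, Hinrichs, Sakhanenko and Wachtel [6], who found the tail for one-sided, asymptotically square-root boundaries. Recent papers treat exact square-root boundaries for random walks [7] and coalescing particles [8].

To our knowledge, neither a two-sided estimate for arbitrary walls nor a necessary and sufficient condition for the adiabatic formula was known. Borrowed tools are credited where they are used. We treat the cage first and the cliff in Section 6. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d$, unless stated otherwise.

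## 2. Heuristic Cost of an Irregular Wall

This section motivates (2) and is not used in the proofs.

For a fixed wall, a particle conditioned to survive has density of order $\mu y^2$ at a small distance $y$ from the wall. Now let the wall oscillate with period $h$ and amplitude $\epsilon\ll\sqrt h$. The disturbance penetrates to depth $\sqrt h$, so a mass $\mu h^{3/2}$ must move at speed $\epsilon/h$. The Gaussian cost of this motion is of order $\mu\epsilon^2h^{-1/2}$ per unit time. Summing over scales with the weight $dh/h$ gives $R$.

If $\epsilon\gg\sqrt h$, the particle has no time to enter the recesses of the wall. It sees only the envelope and pays the extra rate $U$.

## 3. Ground State and Variational Principle for the Cage

Fix the wall at $b$. Write $y=b-x$, $\psi=\varphi_b\sqrt\gamma$ and $\nu_b=\psi^2dx$. Let $F$ be the distribution function of $\nu_b$, and let $\bar F=1-F$. Put $a=a(b)=\min(1,b)$ and $x_*=a/2$. We call $\{0<y\le\ell\}$ the *layer*.

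**Lemma 1.**

(a) *$\beta$ is convex and decreasing, $\mu=\psi'(b)^2/2$, and the spectral gap is $\gtrsim a^{-2}$. Moreover,*
$$\beta\asymp\mu\ell\asymp\frac{\gamma(b)}{N^2\ell}\lesssim a^{-2},\qquad N^2\asymp\gamma(\{x\le b\})\asymp a^d .$$
*The function $N/a^{d/2}$ has positive limits at $0$ and $\infty$.*

(b) *On $[x_*,b)$ we have $\varphi_b\asymp N^{-1}\min(1,y/\ell)$. In particular, $\psi^2\asymp\mu y^2$ in the layer, $\psi(x_*)^2\asymp1/a$, and $\nu_b[x_*,b-\ell]\gtrsim1$. On $[x_*,b)$, the function $\psi^2y^{-2}(1+y/\ell)^{-4}$ is comparable to an increasing function of $y$.*

(c) *For $x\le x_*$ we have $F\lesssim a\psi^2$ and $\varphi_b\lesssim(1+|x|)/N$.*

*Proof.* By the log-concavity of Gaussian measures [9], the probability of staying below a constant $b$ during $[0,T]$ is log-concave in $b$. Hence its decay rate $\beta$ is convex. The formula for $\mu$ is Hadamard's formula.

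After the rescaling $x\mapsto x/b$, the eigenvalue problem depends continuously on $b$ down to $b=0$, where it becomes the Dirichlet problem in the unit ball. All the estimates for bounded $b$ follow by compactness.

As $b\to\infty$, we have $\beta\to0$, and the Gaussian Poincaré inequality gives $\varphi_b\to1$ in $L^2(\gamma)$. The second eigenvalue is at least $1/2$ by domain monotonicity. For $x\ge x_*$,
$$-\gamma(x)\varphi_b'(x)=2\beta\int^x\varphi_b\,d\gamma\asymp\beta ,
\qquad\text{so}\qquad
\varphi_b(x)\asymp\beta\int_x^b\frac{dz}{\gamma(z)}\asymp\frac{\beta\min(y,\ell)}{\gamma(b)} .$$
Since $\varphi_b\to1$, this forces $\beta\asymp\gamma(b)/\ell$ and gives the stated profile. On $[0,x_*]$, the same identity shows that $\varphi_b\asymp1$, which gives (c).

The last function in (b) is comparable to a multiple of $\gamma(b-y)(\ell+y)^{-6}$. The logarithmic derivative of this expression is $x-(d-1)/x-6/(\ell+y)$, which is nonnegative unless $y\lesssim1/b$ or $x\lesssim1$. On these two ranges the expression changes by a bounded factor. ∎

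By (a), the quantities $\ell,\mu,\beta,N$ change by bounded factors when $b$ moves by at most $5\ell(b)$. We use this freely. We also use that $|\ell'|\le1/10$ and that $\ell(b)/b$ is decreasing.

Define the quantile $x_b(q)$ by $\bar F(x_b(q))=q$. Let $V_b(x)=\partial_bx_b(q)$, evaluated where $x_b(q)=x$.

**Lemma 2.** *$V_b\asymp1$ in the layer, and $\int V_b^2\,d\nu_b\lesssim\mu\ell^3$.*

*Proof.* Differentiate the eigenvalue equation in $b$ and integrate the Wronskian. For $Z=\partial_b\ln\psi$ this gives
$$\psi^2Z'=2\mu F.\tag{5}$$
Normalization gives $\int Z\,d\nu_b=0$. Thus $\psi^2V_b=\partial_b\bar F$ is twice the $\nu_b$-covariance of $Z$ with the indicator of $(x,b)$, that is,
$$V_b(x)=\frac{4\mu}{\psi(x)^2}\left[\bar F(x)\int^x\frac{F^2}{\psi^2}+F(x)\int_x^b\frac{F\bar F}{\psi^2}\right].\tag{6}$$

For $x\ge x_*$, Lemma 1 gives
$$\bar F\lesssim y\psi^2\lesssim \frac{y^3}{a^3},\qquad \int_{x_*}^x\psi^{-2}\lesssim\frac y{\psi(x)^2},\qquad \int^{x_*}\frac{F^2}{\psi^2}\lesssim a^2.\tag{7}$$
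Since also $\bar F\le1$, the bracket in (6) is $\lesssim y^2$. In the layer its second term is $\gtrsim y^2$. Hence $V_b\asymp1$ there, and
$$\int_{x_*}^bV_b^2\,d\nu_b\lesssim\mu\int_0^\infty\frac{y^2\,dy}{(1+y/\ell)^4}\lesssim\mu\ell^3 .$$
For $x<x_*$, Lemma 1(c) and (6) give $V_b\lesssim\mu ay^2$. This region contributes $\lesssim\mu^2a^2(a+b)^4\lesssim\mu\ell^3$. ∎

Now consider a family of probability laws $\rho_u=f_u^2\gamma\,dx$, with quantiles defined by $\rho_u(Q_u(q),\infty)=q$. Put
$$k(u)=\int_0^1(\partial_uQ_u)^2dq,\qquad \mathcal I(f)=\tfrac12\int f'^2d\gamma,\qquad H(\rho)=\int f^2\ln f^2\,d\gamma .$$
The action of the family is
$$\mathcal A=\tfrac12H(\rho_0)+\tfrac12H(\rho_T)+\int_0^T\big[\tfrac12k(u)+\mathcal I(f_u)\big]du.\tag{8}$$
This is the time-symmetric action of the Schrödinger bridge problem [10,11]. We derive the version with a wall that we need.

A *trial family* is the image of $\nu_{b(u)}$ under increasing diffeomorphisms $\Phi_u$, where $b$ and $\Phi$ are smooth and $\Phi_u$ is the identity outside the layer.

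**Lemma 3.** (i) *Every trial family supported in $\{x\le c(u)\}$ has $\mathcal A\ge-\ln S_T$.*

(ii) *The marginals of $X$ conditioned to survive on $[0,T]$ have $\mathcal A\le-\ln S_T$.*

*Proof.* Survival is an intersection of closed sets in a separable path space, so countably many times determine it. First enforce the wall at finitely many times, including $0$ and $T$. Let $S'$ be the resulting survival probability. Let $p(u,x)$ be the density of the survivors relative to $\gamma$. Between enforcement times, $p$ is smooth and positive and $\partial_up=\mathcal Lp$.

Let $V$ be the velocity field of the family, so that $\partial_uQ=V(Q)$ and $k=\int V^2d\rho$. Put $\theta=\ln(p/f)$ and $J(u)=\int\theta\,d\rho_u$. Integration by parts gives
$$J'=\int\Big(\frac{\mathcal Lp}{p}+V\theta'\Big)d\rho=\tfrac12\int(\theta'+V)^2d\rho-\tfrac12k-\mathcal I(f).\tag{9}$$
At the endpoints, $J(0)=-H(\rho_0)/2$, and Jensen's inequality gives $J(T)\le\ln S'+H(\rho_T)/2$.

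For (i), move the enforced wall outward by $\epsilon$. Then $p$ is bounded below on the support of the family, and $J$ is continuous across enforcement times. There are no boundary terms in (9), because $f$ vanishes linearly at the edge of its support. Hence $\mathcal A\ge-\ln S'$. Now let $\epsilon\to0$ and exhaust the countable set of times.

For (ii), the conditioned marginals have $f^2=p\hat p/S'$, where $\hat p(u,x)$ is the probability of future survival. Between enforcement times, $p$ and $\hat p$ are Gaussian smoothings of bounded nonnegative functions. Their logarithms and logarithmic derivatives therefore grow at most polynomially, which justifies (9). The function $J$ is continuous by dominated convergence.

The equation $\partial_u\hat p=-\mathcal L\hat p$ gives $V=-\theta'$. Since $\hat p=1$ at time $T$, Jensen's inequality is an equality. Thus $\mathcal A=-\ln S'$.

As the set of times increases, $S'\downarrow S_T>0$. The marginals converge in total variation and are dominated by $\gamma/S_T$. Hence $f_u$ converges in $L^2(\gamma)$ and $Q_u$ converges in $L^2(0,1)$. Every term of (8) is lower semicontinuous under this convergence. ∎

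## 4. Two-Sided Bounds for an Arbitrary Cage

### A trial family and the lower bound on survival

We may replace $c$ by $g$, since this lowers $S_T$ and raises $\Lambda$ by exactly $\int U$. Extend $g$ by constants outside $[0,T]$. Allowing $v\notin[0,T]$ in (2) then adds only $O(\mu\ell^3)=O(1)$ to $\int R$.

We may also assume that $g$ is smooth. Indeed, its mollifications keep the Hölder bound and converge uniformly. Their integrals $\int R$ converge by dominated convergence, and $S_T$ is upper semicontinuous under uniform convergence of walls.

We now smooth the wall on a time scale that grows with the depth $y$. This device is the Dahlberg–Kenig–Stein change of variables, used for parabolic domains in [12]. Fix a smooth probability density $\zeta$ supported in $[-1,1]$ and a small constant $\epsilon$. Set
$$G(u,y)=\int g(u+\epsilon^2y^2s)\,\zeta(s)\,ds,\qquad
\alpha(y)^2=\frac1{\epsilon^2y^4}\int_{|h|\le\epsilon^2y^2}(g(u+h)-g(u))^2dh .$$
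Then $\alpha\le\epsilon$. The differentiated kernels have mean zero, so
$$\frac{|G-g|}y+|G_y|+y|G_{yy}|+\epsilon^2y|G_u|\le C\alpha(y),\tag{10}$$
with $C$ independent of $\epsilon$.

For small $\epsilon$, the map $b\mapsto G(u,\ell(b))$ is a contraction. Its fixed point $b(u)$ is smooth, and $|b-g|\le\epsilon\ell(b)$. Until (11) has been proved, $\ell$ and $\mu$ are evaluated at $b(u)$. Take a smooth cutoff $\chi$ that equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Define
$$\Phi_u(x)=x+\xi,\qquad \xi=\chi(y/\ell)\,\big(G(u,y)-b\big),\qquad y=b-x .$$
Fix $\epsilon$ so small that $|\xi'|\le1/2$. Since $\Phi_u(b)=g(u)$, this defines a trial family inside the wall. With $\bar\alpha(y)=\alpha(y)+\alpha(\ell)$, the bound (10) gives
$$|\dot b|\lesssim\alpha(\ell)/\ell,\qquad |\xi|/\ell+|\xi'|+y|\xi''|+y|\partial_u\xi|\lesssim\bar\alpha .$$
Exchanging the order of integration shows that $\mu\int_0^\ell\bar\alpha^2dy\lesssim R(u)$. We claim that
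$$k(u)\lesssim R(u),\qquad \mathcal I(f_u)\le\beta(g(u))+CR(u).\tag{11}$$

First, $\partial_uQ=\Phi'V_b\,\dot b+\partial_u\xi$. Lemmas 1 and 2 then give
$$k\lesssim\mu\ell^3\dot b^2+\mu\int_0^\ell\bar\alpha^2dy\lesssim R .$$

Second, $\psi''=2(W-\beta)\psi$, where
$$W=\frac{x^2}8-\frac d4+\frac{(d-1)(d-3)}{8x^2}.$$
Near the layer, $|W-\beta|\lesssim\ell^{-2}$ and $|W''|\lesssim\ell^{-4}$. It follows that $\psi'^2\lesssim\mu$ in the layer. Up to terms that do not depend on $\xi$, the quantity $\mathcal I(f_u)$ equals
$$\int_{\rm layer}\left[\frac1{2\Phi'^2}\Big(\psi'-\frac{\psi\Phi''}{2\Phi'}\Big)^2+W(\Phi)\psi^2\right]dx .$$
Integration by parts shows that the part linear in $\xi$ is
$$\int\big[-\psi'^2\xi'-\tfrac12\psi\psi'\xi''+W'\psi^2\xi\big]dx=-\tfrac12\psi'(b)^2\xi(b)=\beta'(b)(g-b).$$
The remainder is
$$\lesssim\int\big(\psi'^2\xi'^2+\psi^2\xi''^2+\ell^{-4}\psi^2\xi^2\big)dx\lesssim R .$$
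Convexity gives $\beta(b)+\beta'(b)(g-b)\le\beta(g)$, and (11) follows.

Lemma 1(b,c) also gives $H(\rho_u)\le-2\ln N(g(u))+C$. Lemma 3(i) now proves the right inequality in (3).

### The conditioned particle and the upper bound on survival

Let $\rho_u$ be the conditioned marginals, and put
$$\delta(u)=\mathcal I(f_u)-\beta(c(u))\ge0,\qquad B=\int_0^T(\tfrac12k+\delta)\,du .$$
We prove that $E_T\lesssim B$ and then bound the entropies.

For each $u$ there is a *contact time* $v$ such that $\rho_v$ is supported in $\{x\le g(v)\}$ and
$$g(u)=g(v)+r,\qquad r=\sqrt{|u-v|}.$$
To find it, take a limit point of a minimizing sequence in (1) and use the continuity of the paths. We write $[u,v]$ for the interval between the two times, in either order.

**Step 1: $\int U\lesssim B$.** Let $b\le c(u)$, $0<y\le\ell(b)$ and $m=\rho_u(b-y,\infty)$. Choose $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|\lesssim1/y$, where $\chi_1$ falls from $1$ to $0$ on $[b-y,b-y/2]$. The standard localization identity
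$$\mathcal I(f)=\mathcal I(\chi_1f)+\mathcal I(\chi_2f)-\tfrac12\int(\chi_1'^2+\chi_2'^2)\,d\rho$$
gives $\mathcal I(f_u)\ge\beta(b-y/2)(1-m)-Cm/y^2$. By convexity and the bound $\beta(b-y/2)\lesssim y^{-2}$,
$$\mu(b)y\lesssim\delta(u)+m/y^2 .$$
Suppose also that $g(v)\le b-2y$. Then the mass $m$ moves a distance at least $y$ between the times $u$ and $v$, so $y^2m\le\|Q_u-Q_v\|_2^2$. Therefore
$$\mu(b)\,y\lesssim\delta(u)+y^{-4}\Big(\int_{[u,v]}\sqrt k\,ds\Big)^2.\tag{12}$$

Consider a time $u$ with $U(u)>0$. Write $g=g(u)$, $\ell=\ell(g)$ and $\mu=\mu(g)$.

*Case $r\le\ell$.* Put $\sigma=\min(c(u)-g,\ell)$, so that $U\asymp\mu\sigma$. Apply (12) with $b=g+\sigma$ and $y=(r+\sigma)/4$. This gives
$$U(u)\lesssim\mu y\lesssim\delta(u)+y^{-2}\int_{I_u}k,\qquad I_u=[u-16y^2,u+16y^2],$$
where $k=0$ outside $[0,T]$.

Among the times at which the second term dominates, Vitali's lemma selects disjoint intervals $I_{u_i}$ such that each $I_u$ meets some $I_{u_i}$ of at least half its length. For such a pair, $|u-u_i|\le48y_i^2\le12\ell_i^2$, and hence $U(u)\lesssim\mu_iy_i$. These times contribute to $\int U$ at most a constant times
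$$\sum_i\mu_iy_i^3\lesssim\sum_i\int_{I_{u_i}}k\le2B .$$
At the other times of this case, $U\lesssim\delta$.

*Case $r>\ell$.* Take $b=g-r/2\in[g/2,g]$ and $y=\min(\ell(b),r/4)\asymp\ell$. Then $\mu(b)y\asymp\beta(b)$, and
$$U(u)\le\beta(g)\lesssim(\ell/r)^{9/2}\beta(b).\tag{13}$$
For $g\le2$ this holds because $r\le g\lesssim\ell$. For $g>2$ it holds because $\beta(g)/\beta(b)\lesssim e^{-gr/4}$ and $g\asymp1/\ell$.

For $s\in[u,v]$, put $\tau=|s-v|/r^2$ and $\ell_s=\ell(g(s))$. The Hölder bound gives
$$g\ge g(s)\ge g-r\sqrt{1-\tau}\ge\tau g/2 .$$
Hence $\tau\ell/2\le\ell_s\le2r$. By the Cauchy–Schwarz inequality,
$$\Big(\int_{[u,v]}\sqrt k\Big)^2\le2r^2\int_{[u,v]}k\sqrt\tau\,ds\lesssim r^2\int_{[u,v]}k\sqrt{\ell_s/\ell}\,ds .$$
Combining this with (12) and (13), and using $\ell_s^2+|u-s|\lesssim r^2$, we obtain
$$U(u)\lesssim\delta(u)+\int_0^T\frac{\ell_s^{1/2}\,k(s)}{(\ell_s^2+|u-s|)^{5/4}}\,ds .$$
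The kernel has a bounded integral in $u$. This completes Step 1.

**Step 2: $\int R\lesssim B$.** This step is a nonlinear analog of the classical $H^{1/4}$ trace theorem for parabolic Sobolev spaces.

Call $q$ *admissible at $u$* if $b-x_b(q)\le\ell(b)/2$ for all $b>0$ with $|b-g(u)|\le\ell(g(u))$. For such $q$ and $b$, Lemmas 1 and 2 give
$$b-x_b(q)\asymp y(u,q):=\big(q/\mu(g(u))\big)^{1/3},\qquad \partial_bx_b(q)\asymp1 .$$
Put $e(u,q)=\min\{|Q_u(q)-x_{g(u)}(q)|,\ y(u,q)\}$. We first show that
$$\int_{\rm admissible}\frac{e(u,q)^2}{y(u,q)^4}\,dq\lesssim\delta(u)+U(u).\tag{14}$$

The left side equals $3\mu\int e^2y^{-2}dy$, which is always $\lesssim\mu\ell$. This proves (14) when $c-g>\ell$.

Suppose that $c-g\le\ell$. Then $|x_c(q)-x_g(q)|\lesssim c-g$. Replacing $x_g$ by $x_c$ in the definition of $e$ therefore costs at most a constant times
$$\mu\int_0^\infty\min(c-g,y)^2y^{-2}dy\lesssim U .$$
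Let $\eta=f_u/\varphi_c$, so that $\delta=\frac12\int\eta'^2d\nu_c$. Since $\eta\ge0$ and $\int\eta^2d\nu_c=1$, the spectral gap gives
$$\int(\eta-1)^2d\nu_c\le2\,{\rm Var}_{\nu_c}\eta\lesssim a^2\delta .$$
Hence some $x_0\in[x_*,c-\ell(c)]$ satisfies $(\eta(x_0)-1)^2\lesssim a^2\delta$.

The weighted Hardy inequality [13] states that, for a measure $\lambda$ on $[x_0,c]$,
$$\int(\eta-\eta(x_0))^2d\lambda\le4\sup_x\Big(\lambda[x,c]\int_{x_0}^x\psi^{-2}\Big)\int_{x_0}^c\eta'^2\psi^2dx .$$
Take $\lambda=\mu\,dx$ on the layer. By (7), the supremum is $\lesssim1$. Since $\mu\ell a^2\lesssim1$, we obtain
$$\mu\int_0^{\ell(c)}(\eta(c-z)-1)^2dz\lesssim\delta .$$
Define $\omega(z)^2=z^{-3}\int_0^z(\eta(c-s)-1)^2s^2ds$. By Fubini's theorem, $\mu\int_0^{\ell(c)}\omega^2dz\lesssim\delta$.

Now let $z=c-x_c(q)$ and $M(s)=\nu_c(c-s,c)$. The triangle inequality in $L^2(\nu_c)$ gives
$$\Big|\sqrt{\rho_u(c-s,c)/M(s)}-1\Big|\lesssim\omega(2z),\qquad z/2\le s\le2z .$$
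We have $M(z)=q$ and $M'(s)\asymp\mu s^2$. If $\omega(2z)$ is below a small constant, it follows that $c-Q_u(q)$ lies between $z(1-C\omega(2z))$ and $z(1+C\omega(2z))$. In all cases, therefore,
$$\min\{|Q_u(q)-x_c(q)|,\,z\}\lesssim z\,\omega(2z).$$
Integrating with $dq\asymp\mu z^2dz$ and $z\asymp y$ proves (14).

Next take $|u-v|\le\ell(g(u))^2$, and put $\bar q=\epsilon_1\mu(g(u))|u-v|^{3/2}$. For a small fixed $\epsilon_1$, every $q\in[\bar q,2\bar q]$ is admissible at both $u$ and $v$. Moreover, $y(s,q)^2\asymp|u-v|$ for all $s\in[u,v]$. The relation $\partial_bx_b\asymp1$ and the Hölder bound on $g$ give
$$|g(u)-g(v)|\lesssim|Q_u(q)-Q_v(q)|+e(u,q)+e(v,q).$$
Square this inequality and average it over $q\in[\bar q,2\bar q]$. The result is
$$\int R\,du\lesssim\int dq\iint_{\Pi_q}\frac{du\,dv}{|u-v|^3}\Big[|u-v|\int_{[u,v]}(\partial_sQ_s(q))^2ds+e(u,q)^2+e(v,q)^2\Big],$$
where $\Pi_q$ is the set of pairs for which $q\in[\bar q,2\bar q]$.

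For fixed $s$ and $q$, the pairs in $\Pi_q$ that enclose $s$ have area $\lesssim y(s,q)^4$. Thus the first term is $\lesssim\int k$. If one member $s$ of a pair is fixed, the other ranges over a set of length $\lesssim y(s,q)^2$. By (14), the other two terms are $\lesssim\int(\delta+U)$. Step 1 now gives $\int R\lesssim B$.

**Step 3: the entropies.** We claim that
$$H(\rho_u)\ge-2\ln N(g(u))-C\ln(2+B).\tag{15}$$
For $g(u)\ge1$ this follows from $H\ge0$. Otherwise, the contact time gives $\|Q_u\|_2\le\varrho$, where $\varrho=g(u)(1+\sqrt{2B})$. The entropy inequality then yields
$$H(\rho_u)\ge-\varrho^{-2}\int x^2d\rho_u-\ln\int e^{-x^2/\varrho^2}d\gamma\ge-1-\ln(C\varrho^d),$$
which implies (15).

Lemma 3(ii) and (15) give
$$-\ln S_T\ge\Lambda(T)-\ln[N(g(0))N(g(T))]+B-C\ln(2+B).$$
Since $E_T\lesssim B$, the left inequality in (3) follows. This proves Theorem 1 for the cage. ∎

## 5. Long-Time Asymptotics in the Cage

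We now prove Theorem 2. Symmetric convex sets are positively correlated under a centered Gaussian measure [14]. Hence
$$S(1)\,S_T\le S(e^T)\le S_T,\qquad S(1)>0.\tag{16}$$
The envelopes $g_T$ decrease to $g_\infty$, so Fatou's lemma gives $E_\infty\le\liminf E_T$. If $E_\infty=\infty$, then (3) and (16) give $K=0$.

Suppose that $E_\infty<\infty$, and write $g=g_\infty$. Theorem 1, applied to the wall $g$, and (16) show that
$$\liminf_{T\to\infty}\frac{S(e^T)\,e^{\Lambda(T)}}{N(g(T))}>0.\tag{17}$$
It remains to prove convergence.

Let $p(u)$ be the density of the survivors relative to $\gamma$. With norms taken in $L^2(\gamma)$,
$$\|p(v)\|^2+2\int_u^v\mathcal I(p)\,ds\le\|p(u)\|^2\qquad(u<v).$$
This is immediate for finitely many enforcement times, and it passes to the limit by lower semicontinuity.

Put $w=e^{\Lambda}p$, and let $w^\perp$ be its component orthogonal to $\varphi_{c(u)}$. In the sense of measures,
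$$d\|w\|^2\le-2\big[\mathcal I(w)-\beta(c)\|w\|^2\big]du\le-\frac{\|w^\perp\|^2}{C\,a(c)^2}\,du .$$
Thus $\|w\|$ decreases to a finite limit $K$, and $\|w^\perp\|^2/a(c)^2$ is integrable on $(0,\infty)$.

Write $a=a(g(T))$ and $N=N(g(T))$. Since $U$ is also integrable, we can choose $u=u(T)<T$ such that, as $T\to\infty$,
$$T-u=o(a^2),\qquad a^2\Big[U(u)+\frac{\|w^\perp(u)\|^2}{a(c(u))^2}\Big]\to0 .$$
On $[u,T]$ the envelope varies by $o(a)$, and $\Lambda(T)-\Lambda(u)\to0$.

Passing to subsequences, we may assume that $g(T)$ either tends to infinity or stays bounded. In the bounded case, the relation $U\asymp\mu\min(c-g,\ell)$ forces $c(u)-g(u)=o(a)$. In both cases $a(c(u))\sim a$ and $N(c(u))\sim N$. We also have $N(g_T(T))\sim N$, because
$$g(T)\le g_T(T)\le c(u)+\sqrt{T-u}.$$
It follows that $\|w^\perp(u)\|\to0$ and
$$e^{\Lambda(u)}S(e^u)=\langle w,\varphi_{c(u)}\rangle N(c(u))+O(N\|w^\perp\|)=(K+o(1))N .$$

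A death during $(u,T]$ requires $\min_{[u,T]}g-Y<X_u\le c(u)$. Here $Y$ is the maximal modulus of an independent Brownian motion run for time $e^{T-u}-1$, so $\mathbb EY=o(a)$. In both cases, this event has stationary probability $o(N^2)$. By the Cauchy–Schwarz inequality,
$$e^{\Lambda(u)}\big[S(e^u)-S(e^T)\big]\le\|w(u)\|\cdot o(N).$$
This proves (4), and (17) gives $K>0$. ∎

## 6. Survival at the Edge of an Arbitrary Cliff

For the cliff take $d=1$, $a=1$ and $x_*=-2$. The ground state is proportional to $e^{x^2/4}\mathcal D_{2\beta}(-x)$, where $\mathcal D_\nu$ is the parabolic cylinder function. Parts (a) and (b) of Lemma 1 follow as before, by continuity for bounded $b\ge0$ and by the same computation for large $b$.

For part (c), identity (5) shows that $(\ln\psi)'$ increases with $b$. At $b=0$ we have $\psi^2\propto x^2e^{-x^2/2}$. Therefore
$$(\ln\psi^2)'\ge|x|-2/|x|\ge1\qquad(x\le-2,\ b\ge0).$$
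Integration gives $F\le\psi^2$ and $\varphi_b\lesssim|x|$ on this half-line, which is (c).

Lemmas 2 and 3 and Sections 4 and 5 now apply, with four changes.

- In Lemma 3(i), the support is unbounded on the left. The density $p$ is nonincreasing in $x$, so it is still bounded below there.
- In Step 1, $b-y/2$ may be negative, but it is at least $-1/20$. The function $\beta$ remains convex and bounded on this range.
- Step 3 follows from $H\ge0$, because $N\asymp1$.
- Inequality (16) follows from Slepian's inequality [15], since the Brownian covariance is nonnegative.

This proves both theorems for the cliff. ∎

## 7. Summary and Discussion

The square-root exponent governs survival for every wall, and $E_T$ measures the correction to it. The following consequences hold in both geometries. In this section, constants may depend on the wall.

**Monotone walls.** Suppose that $L$ is nondecreasing and $c$ is monotone on $[0,\infty)$. Then
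$$S(t)\sim K\,N\Big(\frac{L(t)}{\sqrt{2Dt}}\Big)\exp\left[-\int_1^t\beta\Big(\frac{L(s)}{\sqrt{2Ds}}\Big)\frac{ds}s\right],\qquad K>0.\tag{18}$$

If $c$ decreases, then $-c/2\le c'\le0$, and $g=c$ for large $u$. Hence $E_\infty\lesssim1+\int c'^2du<\infty$.

If $c$ increases, so does $g$. The set $\{u:g(u)<b<c(u)\}$ has length at most $b^2$, so $\int U\le\int_{c(0)}^\infty\mu(b)b^2db<\infty$. The Hölder bound gives
$$\int R\,du\lesssim\int_0^1\frac{dh}h\int_0^\infty[\beta(g(u))-\beta(g(u+h))]\,du\le\beta(g(0)).$$

In both cases $N(g_T(T))\sim N(c(T))$, and (18) follows. This single formula covers the slow, marginal and fast regimes, which were treated separately in [1,5].

**Eternal survival.** We always have $R\lesssim\mu\ell\asymp\beta(g)$. Theorem 1 and (16) therefore show that $S(\infty)>0$ if and only if $\int_0^\infty\beta(g_\infty)\,du<\infty$. This is a form of Kolmogorov's test that needs no monotonicity.

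**Marginal growth.** Let $L$ be nondecreasing, with $L(t)/\sqrt{At}\to1$. Then (18) holds if and only if
$$\int_0^\infty\!\!\int_0^1\frac{\min\{(c(u+h)-c(u))^2,\,h\}}{h^{3/2}}\,dh\,du<\infty.\tag{19}$$

To prove this, put $\sigma=c-g\asymp U$. The upper limit of $h$ is immaterial, because an increment can be split into boundedly many equal steps. Exchanging $c$ and $g$ in (19) costs a constant factor and an additive $O(\int\sigma)$, since $\int\min(\sigma^2,h)h^{-3/2}dh\lesssim\sigma$. It remains to show that (19) implies $\int\sigma<\infty$.

If $\sigma(u)>0$, choose $v$ such that
$$y:=c(u)-c(v)\ge\sigma(u)/2+\sqrt{|u-v|}.$$
For large $u$, both $y$ and $|u-v|$ are small. Since $L$ is nondecreasing, $c$ can decrease only at a bounded rate. Hence $v<u$, and $c(u)-c(u-h)\ge y/2$ for $y^2\le h\le2y^2$. This range of $h$ contributes $\gtrsim y\ge\sigma(u)/2$ to the inner integral, as required.

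For example, enlarge the cage in steps, with $L=\sqrt{At_n}$ on $[t_n,t_{n+1})$ and $\ln(t_{n+1}/t_n)=\epsilon_n=n^{-\kappa}$, where $0<\kappa\le1$. Over the $n$th step, $\int(c(u+h)-c(u))^2du$ is $\lesssim\epsilon_n^2\min(h,\epsilon_n)$. The jump gives a matching lower bound for the truncated integrand when $\epsilon_n^2\le h\le\epsilon_n/10$. The step thus contributes $\asymp\epsilon_n^{5/2}$ to (19), and the adiabatic formula (18) holds exactly when $\kappa>2/5$.

We have not determined the best constants in (3), and $K$ depends on the whole history of the wall. Cliffs that advance past the starting point, and cages that change shape, are not covered.
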